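\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Norm growth for dispersion-managed NLS]{On growth of Sobolev norms for the dispersion-managed Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional cubic Schr\"odinger equation with time-periodic dispersion, without averaging. For a class of smooth dispersion maps of mean zero, which contains maps arbitrarily close to $\sin t$, we prove that every nonzero solution of finite variance is global and that its $H^1$ norm tends to infinity. In particular, these maps support no such solitons or breathers. For the standard two-step map we show that a dense set of data has $H^1$ norm growing at least like $t^{1/3}$, up to logarithms. This also holds for the Gabitov--Turitsyn equation, so its solitons at vanishing average dispersion are unstable in $H^1$. Finally, for a class of resonant maps on the torus, we give explicit data with polynomially growing Sobolev norms.
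\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:nls}
iv_t+d(t)v_{xx}+|v|^2v=0,\qquad v(0)=v_0,
\end{equation}
with $x\in\R$ or $x\in\T_L=\R/L\Z$. It describes a pulse in an optical fiber whose dispersion $d$ varies periodically with the distance $t$ along the fiber. We write $D$ for a primitive of $d$, and $T_r=e^{ir\partial_x^2}$. If $d$ has mean zero, the linear flow restores every pulse after each period. The usual example is the two-step map
\begin{equation}\label{eq:step}
d=1\ \text{ on }(2n,2n+1),\qquad d=-1\ \text{ on }(2n+1,2n+2),\qquad n\in\Z.
\end{equation}
For this map, averaging leads to the Gabitov--Turitsyn equation \cite{GT}
\begin{equation}\label{eq:GT}
iv_t+Q(v)=0,\qquad Q(v)=\int_0^1T_r^{-1}\big(|T_rv|^2T_rv\big)\,dr .
\end{equation}

No known conservation law of \eqref{eq:nls} or \eqref{eq:GT} controls a derivative of $v$. This leaves open a basic question about dispersion management: does it keep the bandwidth of a pulse bounded over arbitrarily long distances? We first give our answer loosely.

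\begin{thm}[Informal]
There are analytic dispersion maps of mean zero for which every nonzero localized solution of \eqref{eq:nls} on $\R$ is global and satisfies $\|v(t)\|_{H^1}\to\infty$. For the two-step map, generic solutions of \eqref{eq:nls} and of \eqref{eq:GT} are unbounded in $H^1$. For suitable maps there are also unbounded orbits on $\T_L$.
\end{thm}

Most rigorous work at vanishing average dispersion concerns standing waves of the averaged equation. Ground states exist \cite{Kun,HL} and decay exponentially in space and frequency \cite{EHL}. The set of ground states is stable in $L^2$ \cite{HKS,CHL}. Herr, Hundertmark, Marzuola and Van Hoose \cite{HHMV} recently showed that the ground states on large tori are analytic. Their paper prompted us to ask how much regularity the evolution preserves uniformly in time. We do not address their conjecture on the evenness of ground states.

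Less is known about \eqref{eq:nls} itself. Well-posedness for piecewise constant $d$ is proved in \cite{ASS}, and the averaging theorems \cite{ZGJT,CL} hold on finite time intervals. A smooth map of mean zero must vanish, and a simple zero is $L^2$-critical: for $d(t)=t$ the equation is invariant under $v\mapsto\lambda^{1/2}v(\lambda t,\lambda x)$. Correspondingly, the density of the values of $D$ just fails to be square integrable, so such maps lie outside the $L^2$ theory of \cite{CHL}.

The search for unbounded Sobolev orbits goes back to Bourgain \cite{Bou}. For the cubic equation, large finite growth on $\T^2$ was found in \cite{CKSTT} and unbounded orbits on $\R\times\T^2$ in \cite{HPTV}. A recent preprint \cite{Che} constructs them on $\T^2$. Generic unboundedness is known for some model equations \cite{Han,GG}. These results concern special or generic solutions. Our main theorem concerns all nonzero solutions in
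\[
\Sigma=\{f\in H^1(\R):xf\in L^2(\R)\}.
\]

Let $d$ be smooth and periodic, with mean zero and exactly two zeros in each period, both simple. Normalize $D$ so that its range is $[-\ell,\ell]$, and put
\[
\Theta=\frac{d^2}{\ell^2-D^2}.
\]
This is a smooth positive function, and it is constant for a sinusoidal map. We call $d$ \emph{skew} if
\begin{equation}\label{eq:skew}
d(t)\,\dot\Theta(t)>0\quad\text{whenever }d(t)\ne0.
\end{equation}
For example,
\begin{equation}\label{eq:example}
d(t)=\sin t-\eps\sin2t,\qquad 0<\eps<\tfrac12,
\end{equation}
is skew. So is every odd $2\pi$-periodic map sufficiently close to it in $C^\infty$; see Section \ref{sec:example}.

\begin{thm}\label{thm:main}
Let $d$ be skew and let $0\ne v_0\in\Sigma$. Then the solution of \eqref{eq:nls} is global and
\[
\lim_{t\to\infty}\|v_x(t)\|_{L^2}=\infty.
\]
Moreover, for all $\Lambda\ge1$,
\begin{equation}\label{eq:count}
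\int_{\{t\ge0\,:\,\|v_x(t)\|_{L^2}\le\Lambda\}}d(t)\dot\Theta(t)\,dt\lesssim_{d,v_0}\Lambda^3 .
\end{equation}
In particular, for every $\alpha<\frac13$ we have $\|v_x(t)\|_{L^2}\ge t^\alpha$ outside a set of times of density zero.
\end{thm}

There is no condition on the size of the data. Thus a skew map admits no nonzero time-periodic, quasi-periodic or merely $H^1$-bounded solution in $\Sigma$. The growth comes from a monotone quantity of pseudo-conformal type, which exists although the nonlinearity is cubic. Global existence requires a separate argument, because every solution meets a critical time twice in each period.

For the two-step map, \eqref{eq:GT} has solitons, so not every solution can grow. The bounded solutions are nevertheless exceptional.

\begin{thm}\label{thm:step}
Consider on $\R$ either \eqref{eq:nls} with the map \eqref{eq:step}, or \eqref{eq:GT}. Let $s\ge1$ and $f\in H^s(\R)$. There are entire functions $h$, arbitrarily small in $H^s$, such that the solution with $v_0=f+h$ satisfies
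\[
\|v_x(t)\|_{L^2}\gtrsim t^{1/3}(\log t)^{-2}\qquad\text{for all large }t.
\]
For $v_0$ in a dense $G_\delta$ subset of $H^s(\R)$,
\[
\limsup_{t\to\infty}\,t^{-1/3}(\log t)^3\|v_x(t)\|_{L^2}=\infty .
\]
\end{thm}

Taking $f$ to be a ground state shows that the $L^2$ stability of \cite{HKS,CHL} fails in every $H^s$ with $s\ge1$.

On the torus the constant solutions are always bounded, and we use a different mechanism. Let $0=t_0<t_1<\cdots$ satisfy $t_{j+J}=t_j+t_J$. Let $d$ have period $t_J$, and suppose that it extends from each $(t_j,t_{j+1})$ to a smooth function without zeros on the closed interval. We assume that for some integer $n\ge1$,
\begin{equation}\label{eq:res}
\begin{gathered}
\frac{2\pi n^2}{L^2}\int_0^{t_j}d(t)\,dt\in\Z\quad\text{for all }j,\\
\Gamma:=\sum_{j=1}^J\Big(\frac1{d(t_j+)}-\frac1{d(t_j-)}\Big)>0 .
\end{gathered}
\end{equation}
An example of mean zero is $d(t)=t+\sgn t$ on $(-1,1)$, extended periodically, with any $L$ such that $L^2\in\pi\mathbb Q$. Another is a lossy fiber with constant positive dispersion and lumped amplifiers at a resonant spacing, after a change of the variable $t$. Let $\mathcal O^s$ be the space of odd functions in $H^s(\T_L)$ with period $L/n$.

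\begin{thm}\label{thm:torus}
There is $\kappa>0$ with the following property. Assume \eqref{eq:res} and let $s\ge7$. If
\begin{equation}\label{eq:data}
v_0=h+\eps\sum_{k\ge1}k^{-s-5/8}\sin\frac{2\pi nkx}L,\qquad h\in\mathcal O^{s+1},\quad\eps\ne0,
\end{equation}
then $\sup_{0\le t\le T}\|v(t)\|_{H^s}\ge T^{2\kappa}$ for all large $T$. For $v_0$ in a dense $G_\delta$ subset of $\mathcal O^s$, we have $\limsup_{t\to\infty}t^{-\kappa}\|v(t)\|_{H^s}=\infty$.
\end{thm}

Step maps have $\Gamma=0$, so the two-step map on the torus remains open. The proof of Theorem \ref{thm:torus} also relies on the finite smoothness of the data. We do not claim that any of the exponents above is optimal.

Section \ref{sec:not} fixes notation and records the basic identities. In Section \ref{sec:virial} we prove the growth asserted in Theorem \ref{thm:main}, and in Section \ref{sec:global} we prove global existence. Sections \ref{sec:step} and \ref{sec:torus} contain the proofs of Theorems \ref{thm:step} and \ref{thm:torus}.

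\section{Notation}\label{sec:not}

The symbol $\lesssim$ denotes an inequality up to a constant, and a dot denotes a derivative in $t$. We put $\langle f,g\rangle=\int\bar fg\,dx$ and $\|f\|=\|f\|_{L^2}$. Throughout,
\[
A=\|xv\|^2,\qquad B=\im\int x\bar vv_x\,dx,\qquad C=\|v_x\|^2,\qquad N=\int|v|^4dx,
\]
so that $B^2\le AC$. On $\R$ we have $\|v\|_\infty^2\le\|v\|\,\|v_x\|$. On both $\R$ and $\T_L$, $\|v\|_\infty^2+N\lesssim1+C^{1/2}$ for bounded mass.

We also need the lower bound
\begin{equation}\label{eq:lower}
N\ge\frac3{5\sqrt5}\,m^{5/2}A^{-1/2},\qquad m=\|v\|^2 .
\end{equation}
It follows by taking $a^2=5A/m$ in
\[
a^2m-A\le\int(a^2-x^2)_+|v|^2dx\le\Big(\frac{16}{15}a^5N\Big)^{1/2}.
\]

Since $H^1$ is an algebra, \eqref{eq:nls} is locally well posed in $H^s$, $s\ge1$, and in $\Sigma$. The mass is conserved, and the solution continues as long as $C$ stays bounded. For smooth, rapidly decaying solutions, integration by parts gives
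\begin{equation}\label{eq:moments}
\dot A=4dB,\qquad\dot B=2dC-\tfrac12N,\qquad\dot N=2d\,\dot C,\qquad|\dot C|\le2\|v\|_\infty^2C .
\end{equation}
On an interval where $d$ and $\mu=\mu(t)$ are $C^1$, the third identity yields
\begin{equation}\label{eq:energy}
\partial_t\Big(\mu dC-\frac\mu2N\Big)=\partial_t(\mu d)\,C-\frac{\dot\mu}2N .
\end{equation}
We use that identity only in this form. After integration in time, \eqref{eq:energy} and the bound for $\dot C$ extend by density to $H^1$ solutions on $\R$ or $\T_L$. The identities for $A$ and $B$ extend to solutions in $\Sigma$.

\section{The Virial Identity and Growth of All Solutions}\label{sec:virial}

The next lemma is a variable coefficient form of the pseudo-conformal law \cite{GV}.

\begin{lem}\label{lem:virial}
Let $q$ be a real polynomial of degree at most two. Suppose that $q(D)=\mu d$ on an interval where $d$ and $\mu$ are $C^1$. For a solution in $\Sigma$, put
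\[
I_q=\frac{q''}8A-\frac{q'(D)}2B+q(D)C-\frac\mu2N .
\]
Then
\[
\dot I_q=\Big(\frac{q'(D)}4-\frac{\dot\mu}2\Big)N .
\]
\end{lem}

\begin{proof}
By \eqref{eq:moments}, the first two terms of $I_q$ together have derivative $-q'(D)dC+\frac14q'(D)N$. By \eqref{eq:energy}, the last two have derivative $q'(D)dC-\frac12\dot\mu N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The solution is global by Proposition \ref{pro:global} below. Constants in this proof depend on $d$ and $v_0$.

Take $q(r)=\ell^2-r^2$. The function $q(D)$ has a double zero at each zero of $d$, so $\mu=q(D)/d=d/\Theta$ is smooth and periodic. Differentiating $\mu^2=q(D)/\Theta$ gives
\[
\dot\mu=\frac{q'(D)}2-\frac{d\,\dot\Theta}{2\Theta^2}.
\]
Since $\|xv+2iDv_x\|^2=A-4DB+4D^2C$, Lemma \ref{lem:virial} becomes
\begin{equation}\label{eq:mono}
I=\ell^2C-\frac14\|xv+2iDv_x\|^2-\frac\mu2N,\qquad\dot I=\frac{d\,\dot\Theta}{4\Theta^2}\,N\ge0 .
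\end{equation}

Recall that $N\lesssim1+C$. The formula for $I$ shows that $I(t)-I(0)\lesssim1+C(t)$. Combined with $I(t)\ge I(0)$, it also gives $\|xv+2iDv_x\|^2\lesssim1+C$, and hence $A\lesssim1+C$. The mass is a positive constant, so \eqref{eq:lower} yields
\[
N(t)\gtrsim(1+C(t))^{-1/2},\qquad t\ge0 .
\]
Let $E_\Lambda=\{t\ge0:C(t)\le\Lambda^2\}$. For every $t\in E_\Lambda$ we obtain
\[
\frac1\Lambda\int_{E_\Lambda\cap[0,t]}d\,\dot\Theta\lesssim I(t)-I(0)\lesssim\Lambda^2 .
\]
Taking the supremum over $t\in E_\Lambda$ proves \eqref{eq:count}.

By \eqref{eq:moments}, $|\dot C|\lesssim C^{3/2}$. So there is $\delta=\delta(\Lambda)>0$ such that $[t,t+\delta]\subset E_{2\Lambda}$ whenever $t\in E_\Lambda$. The function $d\,\dot\Theta$ is continuous, periodic and positive off a discrete set. Its integral over intervals of length $\delta$ therefore has a positive lower bound. By \eqref{eq:count}, every $E_\Lambda$ is bounded, which means $C(t)\to\infty$. The last assertion follows from \eqref{eq:count} with $\Lambda=T^\alpha$ and the same properties of $d\,\dot\Theta$.
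\end{proof}

\begin{remark}
For a sinusoidal map, \eqref{eq:mono} is an exact conservation law of \eqref{eq:nls}.
\end{remark}

\subsection{An explicit family of skew maps}\label{sec:example}
For \eqref{eq:example} we have $D=-\cos t-\eps\sin^2t$ and $\ell=1$. With $z=1-\eps\cos t$,
\[
d=(2z-1)\sin t,\qquad1-D^2=(z^2-\eps^2)\sin^2t,\qquad\Theta=\frac{(2z-1)^2}{z^2-\eps^2}.
\]
Since $z>\frac12>\eps$,
\[
\frac{\dot\Theta}d=\frac{2\eps(z-2\eps^2)}{(z^2-\eps^2)^2}>0 ,
\]
which gives \eqref{eq:skew}. A nearby odd $2\pi$-periodic map also vanishes exactly on $\pi\Z$, and its function $\Theta$ is even about these points. Thus $\dot\Theta/d$ is smooth and depends continuously on the map. It therefore stays positive.

\section{Global Existence}\label{sec:global}

\begin{pro}\label{pro:global}
Let $d\in C^1(\R)$ have only simple zeros. Then every $H^1$ solution of \eqref{eq:nls} on $\R$ or $\T_L$ is global.
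\end{pro}

For linear $d$, a lens transform turns \eqref{eq:nls} into the equation with a repulsive harmonic potential studied by Carles \cite{Car}. We work in the original variables. Following the strategy of \cite{ESS}, we rescale at a hypothetical singularity and exclude the limit by unique continuation. The use of exponential weights on half-planes follows \cite{KPV}. Here we obtain the weighted bounds by analytic continuation of a Faddeev-type Green's function.

\begin{lem}[Liouville property]\label{lem:liouville}
Let $\gamma\in\R$, and let $w$ solve
\[
iw_\tau+w_{xx}+Vw=0,\qquad V=\gamma|\tau|^{-1/2}|w|^2,
\]
on $(-\infty,0)\times\R$. Suppose that $\|w(\tau)\|+|\tau|^{1/2}\|w_x(\tau)\|\le M$, and that $w(\tau)\rightharpoonup0$ in $L^2$ as $\tau\uparrow0$. Then $w=0$.
\end{lem}

\begin{proof}
Put $\|z\|_*=\sup_{\tau<0,\,x}|\tau|^{1/4}|z(\tau,x)|$, so that $\|w\|_*\le M$. All convolutions below are taken over $(-\infty,0)\times\R$.

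\emph{Step 1: the Green's function.} For $\im\zeta\ge0$ and $\sigma\ne0$, let
\[
G_\zeta(\sigma,x)=\frac{i\sgn\sigma}{2\pi}\int_{\{\eta\,:\,\sigma\eta<0\}}e^{ix\eta-i\sigma(\eta^2+2\zeta\eta)}\,d\eta .
\]
The amplitude $e^{2\sigma\eta\im\zeta}$ is monotone and at most $1$. Van der Corput's lemma gives $|G_\zeta|\lesssim|\sigma|^{-1/2}$, uniformly in $\zeta$ and $x$. Rotating the half-line of integration by $\pi/4$ shows that $G_\zeta(\sigma,x)$ extends to an entire function of $\zeta$.

The integral $\int_{-\infty}^0|\tau-\tau'|^{-1/2}|\tau'|^{-3/4}d\tau'$ is a constant multiple of $|\tau|^{-1/4}$. Hence, for any potential $U$,
\begin{equation}\label{eq:green}
\|G_\zeta*(Uz)\|_*\lesssim\sup_{\tau<0}|\tau|^{1/2}\|U(\tau)\|_{L^1}\,\|z\|_* .
\end{equation}

Fix $a\in\R$ and let $e_\zeta=e^{i\zeta(x-a)-i\zeta^2\tau}$. We claim that
\begin{equation}\label{eq:rep}
e_\zeta^{-1}w=G_\zeta*(Ve_\zeta^{-1}w)\qquad\text{for real }\zeta .
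\end{equation}
Consider Duhamel's formula
\[
w(\tau)=T_{\tau-\tau_1}w(\tau_1)+i\int_{\tau_1}^\tau T_{\tau-\tau'}(Vw)(\tau')\,d\tau' .
\]
Its first term tends weakly to zero as $\tau_1\uparrow0$, by hypothesis. It also does so as $\tau_1\to-\infty$, since it is bounded in $L^2$ and its derivative tends to zero. Project onto the frequencies below $\zeta$ and let $\tau_1\to-\infty$. Then project onto those above $\zeta$ and let $\tau_1\uparrow0$. The sum of the two formulas is \eqref{eq:rep}, and the integrals converge absolutely by the estimate above.

\emph{Step 2: small mass in a half-plane forces vanishing there.} For $b>0$ let $\Omega=\Omega_{a,b}=\{x>a+b|\tau|\}$. We show that there is $\eps_0>0$, depending only on $\gamma$, such that
\begin{equation}\label{eq:small}
\sup_{\tau<0}\int_{x>a+b|\tau|}|w|^2dx\le\eps_0\quad\Longrightarrow\quad w=0\text{ in }\Omega_{a,b}.
\end{equation}
Let $\re\zeta<-b/2$ and $\im\zeta\ge0$. Then
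\[
|e_\zeta|=\exp\big(-\im\zeta\,(x-a-2|\re\zeta||\tau|)\big),
\]
so $|e_\zeta^{-1}|\le1$ outside $\Omega$. By \eqref{eq:green}, for small $\eps_0$ the equation
\[
z=G_\zeta*(\mathbf 1_\Omega Vz)+G_\zeta*(\mathbf 1_{\Omega^c}Ve_\zeta^{-1}w)
\]
has a unique solution $z_\zeta$ of finite norm. It is given by a Neumann series, and $\|z_\zeta\|_*$ is bounded uniformly in $\zeta$.

Fix $(\tau,x)$. By dominated convergence in each term of the series, $z_\zeta(\tau,x)$ is continuous in $\zeta$ and holomorphic for $\im\zeta>0$. For real $\zeta$, uniqueness and \eqref{eq:rep} give $e_\zeta z_\zeta=w$. By Schwarz reflection, this holds for all $\zeta$ under consideration. Letting $\im\zeta\to\infty$ shows that $w=0$ where $x>a+2|\re\zeta||\tau|$. Letting $\re\zeta\uparrow-b/2$ proves \eqref{eq:small}.

\emph{Step 3: sliding the half-plane.} The mass current has $L^1$ norm at most $2M^2|\tau|^{-1/2}$. Testing the local conservation of mass with a cutoff gives
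\[
\int_{|x|>2R}|w(\tau)|^2dx\le\int_{|x|>R}|w(-1)|^2dx+O\Big(\frac{M^2(1+|\tau|^{1/2})}R\Big).
\]
Choose $a_0>0$ so that the mass in $|x|>a_0$ is at most $\eps_0$ for all $-1\le\tau<0$.

Fix $b>0$. By the same bound, the hypothesis of \eqref{eq:small} holds for large $a$. Suppose that $w=0$ in $\Omega_{a,b}$ with $a>a_0$, and put $a'=\max(a_0,a-\eps_0/M^2)$. Then the hypothesis holds for $a'$. For $|\tau|\le1$ this follows from the choice of $a_0$, and for $|\tau|\ge1$ from $|w|\le M$. After finitely many steps, $w=0$ in $\Omega_{a_0,b}$.

As $b$ is arbitrary, $w=0$ for $x>a_0$. By reflection, $w=0$ for $x<-a_0$. Thus $\|w(\tau)\|^2\le2a_0M^2|\tau|^{-1/2}$. Since the mass is constant, $w=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:global}]
By time reversal it suffices to argue forward in time. Suppose that $C(t)\to\infty$ as $t\uparrow t_*<\infty$. If $d(t_*)\ne0$, then \eqref{eq:energy} with $\mu=1/d$, the bound $N\lesssim1+C^{1/2}$ and Gronwall's inequality give a contradiction.

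So $d(t_*)=0$. Just before $t_*$, the function $|d|$ is decreasing. Taking $\mu=\sgn d$ in \eqref{eq:energy} gives $|d|C\lesssim1+N$, and therefore $\|v_x\|\lesssim|d|^{-1}$.

Use $\tau=-|D(t)-D(t_*)|$ as the time variable, and replace $v$ by $\bar v$ if $d<0$ before $t_*$. For $\tau<0$ near $0$ we get
\begin{gather*}
iv_\tau+v_{xx}+\psi(\tau)|v|^2v=0,\qquad|\tau|^{1/2}\psi(\tau)\to\gamma\in\R,\\
\|v_x\|\lesssim|\tau|^{-1/2},\qquad\|v\|_\infty\lesssim|\tau|^{-1/4},\qquad|\partial_\tau C|\le2|\psi|\,\|v\|_\infty^2C .
\end{gather*}

Suppose first that $|\tau|^{1/4}\|v\|_\infty\to0$. The last inequality then gives $\|v_x\|\lesssim|\tau|^{-1/4}$. So $|\psi|\|v\|_\infty^2\lesssim|\tau|^{-3/4}$ is integrable and $C$ is bounded, a contradiction.

Hence there are $\lambda_n\downarrow0$ and points $x_n$ such that
\[
w_n(\tau,x)=\lambda_n^{1/2}v(\lambda_n^2\tau,x_n+\lambda_nx)
\]
satisfies $\inf_n|w_n(-1,0)|>0$. The bounds on $\|v\|$, $\|v_x\|$ and $\|v\|_\infty$ are invariant under this scaling. On the torus the norms are taken over a period, whose length tends to infinity. By these bounds and the equation, a subsequence converges locally uniformly on $(-\infty,0)\times\R$. The limit $w$ is nonzero and satisfies the equation and the bounds of Lemma \ref{lem:liouville}.

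It remains to check the behavior of $w$ at $\tau=0$. For a test function $\eta$, the equation gives
\[
|\partial_\tau\langle\eta,w_n\rangle|\lesssim_\eta1+|\tau|^{-3/4},
\]
and the same holds for $v$. So $v(\tau)$ has a weak limit $v_*\in L^2$ as $\tau\uparrow0$. The rescalings of $v_*$ tend to zero in $L^2_{\rm loc}$, by absolute continuity of $\int|v_*|^2$. Therefore $|\langle\eta,w(\tau)\rangle|\lesssim_\eta|\tau|^{1/4}$ for $|\tau|\le1$. Lemma \ref{lem:liouville} gives $w=0$, a contradiction.
\end{proof}

\section{The Two-Step Map}\label{sec:step}

In this section $d$ is given by \eqref{eq:step}, with $D=0$ at even times and $D=1$ at odd times. Let
\[
\cQ(f)=\int_0^1\!\!\int_\R|T_rf|^4\,dx\,dr,\qquad\|f\|_X=\cQ(f)^{1/4}\lesssim\|f\| .
\]
Equation \eqref{eq:GT} is an ordinary differential equation in $H^s$, $s\ge1$, and in $\Sigma$. It conserves the mass and $\cQ$.

Lemma \ref{lem:virial} has an analogue for \eqref{eq:GT}. Let $J_q$ be the value of $\frac18q''A-\frac12q'(r)B+q(r)C$ at the function $T_rv$. This does not depend on $r$. Put $N_r=\int|T_rv|^4dx$. The derivatives of $A,B,C$ at $u=T_rv$ in the direction $i|u|^2u$ are $0$, $-\frac12N_r$ and $\frac12\partial_rN_r$. Integrating over $r$, we find that along \eqref{eq:GT},
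\begin{equation}\label{eq:GTvirial}
\dot J_q=\frac12\big(q(1)N_1-q(0)N_0\big)-\frac14\int_0^1q'(r)N_r\,dr .
\end{equation}

For both equations, $\|v_x\|$ changes in unit time by at most a constant depending on the mass. This follows from $N\lesssim C^{1/2}$ together with \eqref{eq:energy}, or with \eqref{eq:GTvirial} for $q=1$. In particular, solutions are global.

We first show that \eqref{eq:nls} nearly conserves $\cQ$ when $\cQ$ is small. We use the interpolation of symplectic maps by Hamiltonian flows \cite{BG}, with smallness measured in $X$ rather than in $L^2$.

\begin{lem}[Almost conservation]\label{lem:adiabatic}
Let $v$ solve \eqref{eq:nls} with $\|v_0\|\le1$ and $\cQ(v_0)\le\eta$, where $\eta$ is small. Then
\[
\int_{2n}^{2n+2}N\,dt\le2\eta+O(\eta^{5/4})\qquad\text{for }0\le n\le\eta^{-3}.
\]
\end{lem}

\begin{proof}
Call a real homogeneous polynomial map of $L^2$ \emph{admissible} if it has odd degree $k\ge3$ and its symmetric multilinear form $P$ satisfies $\|P(f_1,\dots,f_k)\|\lesssim\prod_j\|f_j\|_X$.

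By the Strichartz estimates on $[0,1]$ and $[1,2]$, the Duhamel operator maps $L^{4/3}([0,2]\times\R)$ into $L^4([0,2]\times\R)\cap C([0,2];L^2)$. For small $\|f\|_X$, Picard iteration in $L^4$ shows that the solution with datum $f$ satisfies
\begin{equation}\label{eq:picard}
\int_0^2N\,dt=2\cQ(f)+O(\|f\|_X^6).
\end{equation}
It also shows that the period map $F(f)=v(2)$ is the identity plus a series of admissible terms whose bounds grow at most geometrically. The cubic term is $2iQ(f)$. The time-one map of any finite sum of admissible vector fields has an expansion of the same kind.

The linearized equation conserves $\omega(a,b)=\im\langle a,b\rangle$, so $F$ is symplectic. We construct admissible Hamiltonian fields $Z_3,Z_5,\dots,Z_{19}$ by induction. Suppose that the time-one map of $Z_3+\dots+Z_{k-2}$ agrees with $F$ below degree $k$. Let $Z_k$ be the part of degree $k$ of $F$ minus this map. It is admissible. Both maps are symplectic, and comparing terms of degree $k-1$ in this condition gives
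\[
\omega(a,Z_k'(f)b)=\omega(b,Z_k'(f)a).
\]
Hence $H_k(f)=\frac1{k+1}\omega(f,Z_k(f))$ has differential $\omega(\,\cdot\,,Z_k(f))$, and $Z_k$ is Hamiltonian. Adding it extends the agreement to degree $k$.

The function $H=2\sum_kH_k$ is conserved by the flow of $\sum_kZ_k$ and is Lipschitz on bounded subsets of $L^2$. The time-one map of this flow differs from $F$ by $O(\|f\|_X^{21})$. Since $Z_3=2iQ$, for $\|f\|\le1$ we have
\[
H(f)=\cQ(f)+O(\cQ(f)^{5/4}),\qquad|H(F(f))-H(f)|\lesssim\cQ(f)^5 .
\]
By induction, $\cQ(v(2n))\le\eta+O(\eta^{5/4})\le2\eta$ for $n\le\eta^{-3}$. Now apply \eqref{eq:picard}.
\end{proof}

\begin{pro}[Growth from a wide pulse]\label{pro:wide}
Let $0<m\le1$, let $R$ exceed an absolute constant, and let
\[
v_0=g_{m,R}:=m^{1/2}(2\pi R^2)^{-1/4}e^{-x^2/(4R^2)} .
\]
For both equations and all integers $0\le n\le R^3/(10m)$,
\[
\|v_x(2n)\|^2\ge\frac{n^2m^3}{40R^4}.
\]
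\end{pro}

\begin{proof}
We treat \eqref{eq:nls} first. Initially $A=mR^2$, $B=0$ and $C=m/(4R^2)$. Moreover, $\cQ(v_0)\le\int|v_0|^4=m^2/(2\sqrt\pi R)$. Put $S=\int_0^{2n}N\,dt$. Since $1/\sqrt\pi<0.6$, Lemma \ref{lem:adiabatic} gives
\[
S\le0.6\,nm^2/R\le0.06\,mR^2 .
\]
Between integer times, Lemma \ref{lem:virial} reads $\dot I_q=-\frac14q'(D)N$. We use it three times on $[0,2n]$.

For $q(r)=r(1-r)$, the function $I_q$ is continuous. The value of $-4I_q$ is $A+2B$ at even times and $A-2B$ at odd times. All these values are therefore at most $mR^2+S$.

For $q(r)=1-r$, the function $I_q$ equals $\frac12B$ at odd times and jumps by $-N$ at even times. Thus $B\le2C(0)+\frac12S$ at odd times. At those times we deduce
\[
A\le mR^2+2S+4C(0)\le1.21\,mR^2,
\]
and \eqref{eq:lower} gives $N\ge0.24\,m^2/R$.

For $q(r)=r$, the function $I_q$ equals $-\frac12B$ at even times and jumps by $+N$ at odd times. Hence
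\[
-\tfrac12B(2n)=\sum_{j<n}N(2j+1)-\tfrac14S\ge(0.24-0.15)\frac{nm^2}R .
\]

So $|B(2n)|\ge b:=nm^2/(6R)$, and $b\le mR^2/60$. At time $2n$ we conclude that
\[
C\ge\frac{B^2}A\ge\frac{B^2}{1.06\,mR^2+2|B|}\ge\frac{b^2}{1.06\,mR^2+2b}\ge\frac{n^2m^3}{40R^4}.
\]

For \eqref{eq:GT}, use \eqref{eq:GTvirial} with the same three polynomials and with $S=2n\cQ(v_0)$. The functions $v(t)$ and $T_1v(t)$ replace the solution at even and odd times. The sum over odd times becomes $\frac12\int_0^{2n}N_1\,dt$. All the inequalities are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
At each fixed time, both flows are weakly continuous on bounded subsets of $H^1$. Indeed, weakly convergent data give solutions that are bounded in $H^1$ on bounded time intervals. By local compactness, every weak limit point solves the equation, and uniqueness identifies it. On bounded subsets of $H^1$, weak convergence is the same as convergence in $L^2_{\rm loc}$.

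For $j\ge j_0$ put
\[
m_j=j^{-12/5},\qquad R_j=2^j,\qquad g_j=g_{m_j,R_j},\qquad n_j=R_j^3/(10m_j).
\]
For any points $x_j$, the sum $h=\sum_jg_j(\cdot-x_j)$ satisfies $\|e^{\xi^2}\hat h\|\lesssim\sum_jj^{-6/5}$. So $h$ is entire, and it is small in $H^s$ when $j_0$ is large. Fix a ball of $H^1$ centered at zero that contains all the $g_j$ and all the possible functions $f+h$.

By Proposition \ref{pro:wide}, weak continuity and weak lower semicontinuity of the norm, there are $\rho_j,\delta_j>0$ with the following property. If $v_0$ lies in the ball and $\|v_0-g_j\|_{L^2(-\rho_j,\rho_j)}\le\delta_j$, then
\begin{equation}\label{eq:stage}
\|v_x(2n)\|^2\ge\frac{n^2m_j^3}{80R_j^4}\qquad\text{for all integers }0\le n\le n_j .
\end{equation}

Let $U_j=(x_j-\rho_j,x_j+\rho_j)$. Choose the $x_j$ one after another, so large that
\[
\|f\|_{L^2(U_j)}\le\tfrac12\delta_j,\qquad\|g_i(\cdot-x_i)\|_{L^2(U_j)}\le2^{-i-1}\delta_j\quad(i\ne j).
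\]
Each choice involves only finitely many conditions. By translation invariance, the solution with datum $f+h$ satisfies \eqref{eq:stage} for every $j$.

The ratios $n_j/n_{j-1}$ are bounded. So for $n_{j-1}\le n\le n_j$,
\[
\|v_x(2n)\|\gtrsim m_j^{1/2}R_j\gtrsim j^{-2}n_j^{1/3}\gtrsim n^{1/3}(\log n)^{-2}.
\]
Since $\|v_x\|$ changes by $O(1)$ in each period, the bound holds for all large $t$.

Finally, for each integer $k$, consider the data for which $t^{-1/3}(\log t)^3\|v_x(t)\|>k$ at some $t>k$. This set is open in $H^s$, and we have just shown that it is dense. Baire's theorem finishes the proof, as in \cite{Han,GG}.
\end{proof}

\section{Growth on the Torus}\label{sec:torus}

An odd solution vanishes at $x=0$, so there $|v|^2$ lies below its mean by an amount fixed by the mass. We show that this raises the squared frequency of a wave packet at $x=0$ by a fixed amount in each period, whatever the rest of the solution does. Related transport in frequency is known for linear equations with resonant time-periodic perturbations \cite{Mas}.

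After rescaling $x$, we may assume that $L/n=2\pi$, $D(0)=0$ and $D(t_j)\in2\pi\Z$ for all $j$. This multiplies $\Gamma$ by a positive number. Solutions are global by the first paragraph of the proof of Proposition \ref{pro:global}, applied on each $[t_j,t_{j+1}]$. Let $v\ne0$ be an odd $H^s$ solution, and put $\rho=\|v\|^2/(2\pi)$.

Fix a nonzero $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$. Given $Y>0$, define
\[
\phi_y=\sum_{k\ge1}\chi\Big(\frac{k^2-y}Y\Big)e^{ikx},\qquad\varphi_y=\frac{\phi_y}{\|\phi_y\|}.
\]
Below, $M\ge2$ is a bound for $\|v\|_{H^s}$ on the time interval in question. We write $O_M(E)$ for a number or function of size $\lesssim M^\nu E$, where $\nu$ is an absolute constant. We say that $K$ is \emph{large} if it exceeds a sufficiently large constant times a sufficiently large absolute power of $M$.

\begin{lem}[Transport over one interval]\label{lem:transport}
Let $K$ be large and $\frac12K^{7/5}\le Y\le2K^{3/2}$. Put
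\[
y=K^2,\qquad y'=y+\frac{2\rho}{d(t_j+)}-\frac{2\rho}{d(t_{j+1}-)} .
\]
Then
\[
|\langle\varphi_{y'},v(t_{j+1})\rangle|=|\langle\varphi_y,v(t_j)\rangle|+O_M(K^{2-s}Y^{-3}).
\]
\end{lem}

\begin{proof}
Put $W=Y/K$ and $\cE=K^2Y^{-3}=K^{-1}W^{-3}$. Since $1\le W\lesssim K^{1/2}$,
\begin{equation}\label{eq:errors}
K^{-2}W^{-1}+WK^{-3}\lesssim\cE .
\end{equation}
Let $\Pi$ be the projection onto the frequencies $|k|\le K/100$. Put $u=\Pi v$ and $w=v-u$, so that $\|w\|\lesssim MK^{-s}$ and $\|w\|_\infty\lesssim MK^{1/2-s}$. Define the real-linear operator
\[
\cL z=\mathcal Sz+u^2\bar z,\qquad\mathcal S=i\partial_t+d\,\partial_x^2+2|u|^2 .
\]
It satisfies
\begin{equation}\label{eq:sympl}
\partial_t\im\langle z_1,z_2\rangle=\re\langle\cL z_1,z_2\rangle-\re\langle z_1,\cL z_2\rangle .
\end{equation}
The equation for $v$ gives
\begin{equation}\label{eq:Lw}
\cL w=\Pi(|v|^2v)-|u|^2u+O_M(K^{1/2-2s})\quad\text{in }L^2.
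\end{equation}
The first two terms on the right have frequencies $|k|\le3K/100$.

\emph{Step 1: approximate solutions of $\cL\zeta=0$.} For $g$ with frequencies in $[K/2,2K]$, write $g_m=(-i\partial_x)^{-m}g$. Let $g$ solve
\[
ig_t+d\,g_{xx}+\sigma_0g+\sigma_1g_1+\sigma_2g_2=0,
\]
where the scalars $\sigma_l(t)$ are chosen below. Set
\[
\zeta=\sum_{m=0}^3a_mg_m+\sum_{m=2}^4b_m\overline{g_m},\qquad a_0=1,\quad b_0=b_1=0 .
\]
The coefficients of $g_m$ and $\overline{g_m}$ in $\cL\zeta$ vanish for $m=0,1,2$ provided that
\begin{align*}
2id\,\partial_xa_{m+1}&=-\mathcal Sa_m+\sum_{l\le m}\sigma_la_{m-l}-u^2\overline{b_m},\\
2d\,b_{m+2}&=-2id\,\partial_xb_{m+1}+\mathcal Sb_m+\sum_{l\le m}\overline{\sigma_l}\,b_{m-l}+u^2\overline{a_m}.
\end{align*}
We solve these recursively. At each step we choose $\sigma_m$ so that the right side of the first equation has mean zero, and we take $a_{m+1}$ with mean zero. With $\rho_u=\|u\|^2/(2\pi)$, and since $|u|^2$ is even, the first terms are
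\[
\sigma_0=2\rho_u,\qquad\sigma_1=0,\qquad a_1=\frac id\int_0^x(|u|^2-\rho_u),\qquad b_2=\frac{u^2}{2d}.
\]

The coefficients of $\zeta$ and $\cL\zeta$ are built from $u$ and $\bar u$ by products, means and primitives. They involve at most six derivatives, where $\partial_t$ counts as two. Since $s\ge7$, the equation for $v$ shows that they and the $\sigma_l$ are $O_M(1)$ in $L^\infty$, as is $\partial_xa_2$. Only terms with $m\ge3$ remain in $\cL\zeta$, so
\begin{equation}\label{eq:Lzeta}
\|\cL\zeta\|=O_M(K^{-3})\|g\| .
\end{equation}
Each $a_m$ and $b_m$ has degree at most six in $u$, $\bar u$ and their derivatives. Hence $\zeta$ has no frequencies with $|k|\le K/4$.

\emph{Step 2: the form of $\zeta$ when $g$ is a packet.} Let $\phi=\phi_{\tilde y}$ with $\tilde y=y+O_M(1)$, and define $\phi_m$ as above. Then $\|\phi\|^2$ is comparable to $W$. Taking finite differences of the Fourier coefficients gives, with $|x|\le\pi$,
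\begin{equation}\label{eq:packet}
\||x|^l\phi_m\|\lesssim W^{-l}K^{-m}\|\phi\|,\qquad\|\phi_2-K^{-2}\phi\|\lesssim WK^{-3}\|\phi\| .
\end{equation}
In this step, $\equiv$ means equality up to $O_M(\cE)\|\phi\|$ in $L^2$.

Since $u(t,0)=0$, we have
\[
a_1=-\frac{i\rho}d\sin x+O_M(|x|^3+K^{-2s}),\qquad b_2=O_M(x^2).
\]
On Fourier coefficients, multiplication by $i\sin x$ sends $c(k)$ to $\frac12(c(k-1)-c(k+1))$. This equals $-c'(k)+O(\sup|c'''|)$. Using \eqref{eq:errors} and \eqref{eq:packet}, we find
\[
a_1\phi_1\equiv-\frac\rho d\big(2\partial_{\tilde y}\phi+K^{-2}\phi\big),\qquad a_2\phi_2\equiv a_2(t,0)K^{-2}\phi .
\]
The terms with $a_3,b_2,b_3,b_4$ are all $\equiv0$. Now apply Taylor's formula in $\tilde y$, noting that $Y^{-2}\lesssim\cE$. If $g(t)=z\phi_{\tilde y}$ with $|z|\lesssim1$, we obtain
\begin{equation}\label{eq:shift}
\zeta(t)\equiv z\,\theta\,\phi_{\tilde y-2\rho/d(t)},
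\end{equation}
where the scalar $\theta=1+O_M(K^{-2})$ does not depend on $z$.

\emph{Step 3: pairing with the solution.} Let $\tilde y=y+2\rho/d(t_j+)$. For $z\in\{1,i\}$, let $\zeta_z$ be the function from Step 1 with $g(t_j)=z\varphi_{\tilde y}$.

Since $D(t_{j+1})-D(t_j)\in2\pi\Z$ and $\sigma_1=0$, the evolution of $g$ over the interval is the Fourier multiplier
\[
\exp\Big(i\int_{t_j}^{t_{j+1}}(\sigma_0+k^{-2}\sigma_2)\,dt\Big).
\]
On the frequencies of the packet, this is constant up to $O_M(WK^{-3})$. By \eqref{eq:shift} there are scalars $\lambda,\lambda'$, independent of $z$ and of modulus comparable to $1$, such that
\[
\zeta_z(t_j)=z\lambda\varphi_y+O_M(\cE),\qquad\zeta_z(t_{j+1})=z\lambda'\varphi_{y'}+O_M(\cE).
\]

Apply \eqref{eq:sympl} to the pair $\zeta_1,\zeta_i$. By \eqref{eq:Lzeta}, $|\lambda'|^2=|\lambda|^2+O_M(\cE)$. Next apply it to the pair $\zeta_z,w$ for both values of $z$. The low frequency terms in \eqref{eq:Lw} are orthogonal to $\zeta_z$, so
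\[
\overline{\lambda'}\langle\varphi_{y'},w(t_{j+1})\rangle=\bar\lambda\langle\varphi_y,w(t_j)\rangle+O_M(\cE K^{-s}).
\]
In these pairings $w$ may be replaced by $v$, and both are $O_M(K^{-s})$. Taking absolute values proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $v_0$ be given by \eqref{eq:data}. Constants may now depend on $v_0$. For large $T$, put
\[
K_0=T^{1/3},\qquad Y=K_0^{3/2},\qquad M=2+\sup_{0\le t\le T}\|v(t)\|_{H^s}.
\]
We show that $M$ is at least a constant times a fixed positive power of $K_0$. This is clear unless $K_0$ is large in the sense above, so we assume that it is.

Starting from $y_0=K_0^2$, define $y_{j+1}=y_j'$ as in Lemma \ref{lem:transport}. Then
\[
y_j=K_0^2+2\rho\Gamma j/J+O(1).
\]
Let $j_*$ be the first index with $y_{j_*}\ge K_0^{15/7}$. It exists because $\Gamma>0$, and $t_{j_*}\lesssim K_0^{15/7}$, so $t_{j_*}\le T$. The lemma applies for all $j<j_*$. Since $s\ge7$,
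\[
|\langle\varphi_{y_{j_*}},v(t_{j_*})\rangle|\lesssim MK_0^{-15s/14}\le MK_0^{-s-1/2}.
\]
The errors in the lemma are controlled by
\[
\sum_{j<j_*}y_j^{1-s/2}Y^{-3}\lesssim K_0^{4-s}Y^{-3}=K_0^{-s-1/2}.
\]
Hence $\langle\varphi_{y_0},v_0\rangle=O_M(K_0^{-s-1/2})$.

On the other hand, $\varphi_{y_0}$ has nonnegative coefficients spread over about $K_0^{1/2}$ frequencies near $K_0$. The series in \eqref{eq:data} therefore contributes $\gtrsim K_0^{1/4}K_0^{-s-5/8}$ in modulus to this pairing. The function $h$ contributes $O(K_0^{-s-1})$. It follows that $M^\nu\gtrsim K_0^{1/8}$, which proves the first assertion for a suitable absolute $\kappa$.

The data \eqref{eq:data} are dense in $\mathcal O^s$, and they satisfy $\limsup_{t\to\infty}t^{-\kappa}\|v(t)\|_{H^s}=\infty$. This condition defines a $G_\delta$ set, as in the proof of Theorem \ref{thm:step}.
\end{proof}

\begin{thebibliography}{CKSTT10}

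\bibitem[ASS13]{ASS} P. Antonelli, J.-C. Saut and C. Sparber, Well-posedness and averaging of NLS with time-periodic dispersion management, \emph{Adv. Differential Equations} 18 (2013).

\bibitem[BG94]{BG} G. Benettin and A. Giorgilli, On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms, \emph{J. Stat. Phys.} 74 (1994).

\bibitem[Bou00]{Bou} J. Bourgain, Problems in Hamiltonian PDE's, \emph{Geom. Funct. Anal.}, Special Volume, Part I (2000).

\bibitem[Car03]{Car} R. Carles, Nonlinear Schr\"odinger equations with repulsive harmonic potential and applications, \emph{SIAM J. Math. Anal.} 35 (2003).

\bibitem[Che26]{Che} X. Chen, Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus, arXiv:2611.24906.

\bibitem[CHL23]{CHL} M.-R. Choi, D. Hundertmark and Y.-R. Lee, Well-posedness of dispersion managed nonlinear Schr\"odinger equations, \emph{J. Math. Anal. Appl.} 522 (2023).

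\bibitem[CL22]{CL} M.-R. Choi and Y.-R. Lee, Averaging of dispersion managed nonlinear Schr\"odinger equations, \emph{Nonlinearity} 35 (2022).

\bibitem[CKSTT10]{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010).

\bibitem[EHL11]{EHL} M. B. Erdo\u gan, D. Hundertmark and Y.-R. Lee, Exponential decay of dispersion managed solitons for vanishing average dispersion, \emph{Math. Res. Lett.} 18 (2011).

\bibitem[ES\v S03]{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003).

\bibitem[GT96]{GT} I. Gabitov and S. K. Turitsyn, Averaged pulse dynamics in a cascaded transmission system with passive dispersion compensation, \emph{Opt. Lett.} 21 (1996).

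\bibitem[GG17]{GG} P. G\'erard and S. Grellier, The cubic Szeg\H o equation and Hankel operators, \emph{Ast\'erisque} 389 (2017).

\bibitem[GV79]{GV} J. Ginibre and G. Velo, On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case, \emph{J. Funct. Anal.} 32 (1979).

\bibitem[Han14]{Han} Z. Hani, Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} 211 (2014).

\bibitem[HPTV15]{HPTV} Z. Hani, B. Pausader, N. Tzvetkov and N. Visciglia, Modified scattering for the cubic Schr\"odinger equation on product spaces and applications, \emph{Forum Math. Pi} 3 (2015).

\bibitem[HHMV26]{HHMV} S. Herr, D. Hundertmark, J. L. Marzuola and T. Van Hoose, On analyticity of solitons for the periodic dispersion-managed nonlinear Schr\"odinger equation, arXiv:2609.07535.

\bibitem[HKS15]{HKS} D. Hundertmark, P. Kunstmann and R. Schnaubelt, Stability of dispersion managed solitons for vanishing average dispersion, \emph{Arch. Math.} 104 (2015).

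\bibitem[HL12]{HL} D. Hundertmark and Y.-R. Lee, On non-local variational problems with lack of compactness related to non-linear optics, \emph{J. Nonlinear Sci.} 22 (2012).

\bibitem[KPV03]{KPV} C. E. Kenig, G. Ponce and L. Vega, On unique continuation for nonlinear Schr\"odinger equations, \emph{Comm. Pure Appl. Math.} 56 (2003).

\bibitem[Kun04]{Kun} M. Kunze, On a variational problem with lack of compactness related to the Strichartz inequality, \emph{Calc. Var. Partial Differential Equations} 19 (2004).

\bibitem[Mas22]{Mas} A. Maspero, Growth of Sobolev norms in linear Schr\"odinger equations as a dispersive phenomenon, \emph{Adv. Math.} 411 (2022).

\bibitem[ZGJT01]{ZGJT} V. Zharnitsky, E. Grenier, C. K. R. T. Jones and S. K. Turitsyn, Stabilizing effects of dispersion management, \emph{Physica D} 152--153 (2001).

\end{thebibliography}

\end{document}
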